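# Nilpotent orbits and products of coroots

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix an algebraically closed field $\mathbf k$ with characteristic exponent $p$, and a connected reductive group $G$ over $\mathbf k$ with Lie algebra $\mathfrak g$ and Weyl group $W$. Springer's correspondence, taken with trivial local systems, embeds the set $\mathcal X_{\mathfrak g}$ of nilpotent orbits into the set $\operatorname{Irr}(W)$ of irreducible rational representations. Write $\mathfrak S_{\mathfrak g}$ for the image. Lusztig [L4, 3.2(b)] proved that
$$\mathfrak S_{\mathfrak g}=\mathcal T^p_W,$$
where $\mathcal T^p_W$ is built from the root system by repeated truncated induction (see 1.1). Combining this with his earlier result on unipotent classes [L2, 1.4], he obtained an injection from unipotent classes to nilpotent orbits.

His proof computes both sides. The left side is taken from the explicit determination of Springer representations in bad characteristic [S2], [S3], [HS]. The right side is found by an inductive analysis of pairs of partitions in the classical types, and by running the whole recursion through the tables [A] in the exceptional types.

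**0.2.** We give a proof in which neither side has to be computed. The inclusion $\mathcal T^p_W\subset\mathfrak S_{\mathfrak g}$ follows, for all types at once, from the constancy of intersection numbers in flat families (§2). It then suffices to exhibit as many members of $\mathcal T^p_W$ as there are orbits. Apart from those present in characteristic $0$, they come from products of coroots (§1). The argument of §2 also gives Lusztig's injection directly, as passage to the tangent cone (3.3).

Like [L4], we take as known the construction of Springer's representations and the theorem in characteristic $0$; see 2.1 and 2.2. The proof is not free of classification. It uses the *number* of nilpotent orbits (3.1), and it compares sixteen Macdonald representations with the characteristic $0$ tables (1.5). It uses no explicit Springer correspondence in positive characteristic, either for $\mathfrak g$ or for $G$.

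**0.3.** The tools are classical. The representations generated by products of coroots are Macdonald's [M]. The polynomial model of Springer's representations goes back to Joseph [J] and Hotta [Ho]. Degenerating an orbit to a nilpotent orbit of the same dimension is a construction of Borho and Kraft [BK], used in bad characteristic by Spaltenstein [S2]. Its relation with truncated induction goes back, for Levi subgroups, to [LS]. These are the closest antecedents of §2. For comparisons between characteristics $0$ and $p$, see [S1, III.5.2] and [PT]. What is added here is the use of these tools to reduce the theorem to a count, and the short way of making that count.

## 1. Products of coroots

**1.1.** Let $V$ be a finite dimensional $\mathbb Q$-vector space. Let $R$ be a reduced root system spanning $V^*$, with Weyl group $W$ and simple roots $\Pi$. We regard $\operatorname{Sym}(V)$ as the ring of polynomial functions on $V^*$.

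For $E\in\operatorname{Irr}(W)$, let $b_E$ be the lowest degree in which $E$ occurs in $\operatorname{Sym}(V)$. Call $E$ *good* if it occurs exactly once in that degree, and denote this copy by $M_E$. We use the lemma of Macdonald, Lusztig and Spaltenstein [GP, §5.2]:

(a) *If $E'$ is a good representation of a reflection subgroup $W'$, then $\mathbb Q[W]M_{E'}=M_E$ for a good $E\in\operatorname{Irr}(W)$.*

This $E$ is the truncated induction $j_{W'}^W E'$. In particular, let $R'$ be the root system of $W'$ and let $\pi(R')$ be the product of its positive coroots. Then $\pi(R')$ generates the *Macdonald representation* $j_{W'}^W(\mathrm{sgn})$.

We recall the definitions of [L2, 1.3] and [L4, 3.1]. Enlarge $\Pi$ to $\Pi'$ by adjoining the lowest root of each component of $R$. Enlarge $\Pi$ to $\Pi''$ by adjoining, for each component, the root whose coroot is lowest. For a linearly independent subset $J$ of $\Pi'$ or of $\Pi''$, let $R_J$ be the root system with basis $J$ and let $W_J$ be its Weyl group.

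- $\mathcal S^1_W$ consists of the $j_{W_J}^W E'$ with $J\subset\Pi''$ linearly independent and $E'$ special. (Special representations are good, and the sign representation is special.)
- $\mathcal A_p$ consists of the linearly independent $J\subset\Pi'$ for which $[\mathbb ZR:\mathbb ZJ]$ is finite and a power of $p$.
- $\mathcal T^p_W$ is defined recursively. It consists of $\mathcal S^1_W$ and the $j_{W_J}^W E'$ with $J\in\mathcal A_p$, $W_J\ne W$, $E'\in\mathcal T^p_{W_J}$.

Thus $J\in\mathcal A_p$ arises by deleting, from each component of the extended Dynkin diagram, one node whose mark is a power of $p$. By the theory of Borel and de Siebenthal, $R_J=R\cap\mathbb ZJ$ for such $J$.

**1.2.** Call $R'\subset R$ a *$p$-subsystem* if it is reached from $R$ by zero or more steps $R\rightsquigarrow R_J$ with $J\in\mathcal A_p$. Any choice of simple roots is allowed at each step. Set
$$\mathbf S(R)=\sum_{E\in\mathcal S^1_W}M_E,\qquad \mathbf T(R)=\sum_{E\in\mathcal T^p_W}M_E .$$
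By 1.1(a), the recursive definition unwinds to

(a) $\mathbf T(R)=\sum_{R'}\mathbf S(R')$, *the sum being over all $p$-subsystems $R'$ of $R$.*

If $R$ is the direct sum of $R_1$ and $R_2$, then $\mathbf S(R)=\mathbf S(R_1)\otimes\mathbf S(R_2)$. By (a), the same holds for $\mathbf T$.

**1.3.** Let $R$ be of type $B_n$, $C_n$ or $D_n$, and let $z_1,\dots,z_n$ be the usual coordinates on $V^*$. For $I\subset[1,n]$ put
$$\Delta(I)=\prod_{i<j\text{ in }I}(z_i^2-z_j^2),\qquad \Delta'(I)=\Delta(I)\prod_{i\in I}z_i .$$
Let $\mu,\nu$ be partitions with $|\mu|+|\nu|=n$. Divide $[1,n]$ into sets $I_1,I_2,\dots,I'_1,I'_2,\dots$, where $|I_k|$ and $|I'_k|$ are the lengths of the $k$-th columns of $\mu$ and $\nu$. Put
$$f_{\mu,\nu}=\prod_k\Delta(I_k)\Delta'(I'_k).$$

We need the standard description of the modules generated by these polynomials; see [GP, §§5.5, 5.6] and [C, §11.4]. In types $B_n$ and $C_n$, $f_{\mu,\nu}$ generates $M_E$, where $E$ is the irreducible representation labelled by $(\mu,\nu)$. In type $D_n$ the same is true if $|\nu|<|\mu|$, while $f_{\mu,\mu}$ generates $M_{E^+}\oplus M_{E^-}$, where $E^\pm$ are the two representations labelled by $(\mu,\mu)$. In each type the representations just listed are pairwise non-isomorphic. In types $B_n$ and $C_n$ they exhaust $\operatorname{Irr}(W)$.

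**Proposition 1.4.** *Let $p=2$. Then $f_{\mu,\nu}\in\mathbf T(R)$ in each of the following cases:*

(a) *$R$ has type $C_n$;*

(b) *$R$ has type $B_n$ and $\nu_i\le\mu_i+2$ for all $i$;*

(c) *$R$ has type $D_n$ and $\nu_i\le\mu_i$ for all $i$.*

We first note three families of elements. For disjoint $I,I'\subset[1,m]$ we have:

(i) $\Delta([1,m])$ and $\Delta'([1,m])$ lie in $\mathbf S(C_m)$;

(ii) $\Delta'(I)\Delta'(I')\in\mathbf S(B_m)$;

(iii) $\Delta(I)\Delta'(I')\in\mathbf S(D_m)$ if $m\ge2$ and $|I'|\le|I|$.

Up to a scalar and a permutation of the variables, the polynomials in (i) and (ii) are of the form $\pi(R_J)$ with $J\subset\Pi''$. Here $R_J$ is $D_m$ or $C_m$ in (i), and $B_{|I|}+B_{|I'|}$ in (ii).

For (iii), put $a=|I|$, $c=|I'|$, $h=m-a-c$. We may assume $a\ge1$. The polynomial is the one attached in 1.3 to the pair $((h+1,1^{a-1}),(1^c))$. The symbol of this pair has rows $\{1,\dots,a-1,a+h\}$ and $[0,a]\setminus\{a-c\}$. These rows interlace, which is the criterion for the corresponding representation (or both, if the rows coincide) to be special [C, §11.4].

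Next, deleting a node of mark $2$ gives the steps
$$C_{a+c}\rightsquigarrow C_a+C_c,\qquad B_{a+c}\rightsquigarrow B_a+D_c\ \ (a\ge0,\ c\ge2),\qquad D_{a+c}\rightsquigarrow D_a+D_c\ \ (a,c\ge2).$$
By 1.2, it suffices to divide the variables into blocks using these steps, so that the factor of $f_{\mu,\nu}$ in each block is as in (i)–(iii).

For (a), take the non-empty sets $I_k$ and $I'_k$ as blocks.

For (b), the hypothesis says $|I'_{k+2}|\le|I_k|$ for all $k$. Take each $I_k\cup I'_{k+2}$ with at least two elements as a block of type $D$. Put the remaining variables into one block of type $B$. Its factor is $\Delta'(I'_1)\Delta'(I'_2)$, since a set $I_k\cup I'_{k+2}$ with one element contributes $1$.

For (c), the hypothesis says $|I'_k|\le|I_k|$ for all $k$. Take the non-empty sets $I_k\cup I'_k$ as blocks, and merge those with one element, which again contribute $1$, into the first block. The proposition is proved.

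**1.5.** We turn to the exceptional types and show:

(a) *For $(R,p)=(G_2,3),(F_4,2),(E_7,2),(E_8,2),(E_8,3)$, the set $\mathcal T^p_W\setminus\mathcal S^1_W$ has at least $1,6,2,6,1$ elements respectively.*

Let $R_0$ be the $p$-subsystem $A_2$, $B_4$, $D_6+A_1$, $D_8$, $4A_2$ respectively; the last is reached through $E_6+A_2$. The table lists root systems $R'$ of reflection subgroups of $W(R_0)$. Factors $B_m$ and $D_m$ occupy disjoint sets of coordinates.

| $(R,p)$ | $R'$ | $b$ | dimension | dimensions in $\mathcal S^1_W$ with this $b$ |
|---|---|---|---|---|
| $(G_2,3)$ | $A_2$ | 3 | 1 | 1\* |
| $(F_4,2)$ | $2D_2$ | 4 | 2 | 12 |
| | $D_3$ | 6 | 9 | 6, 9\* |
| | $D_3+B_1$ | 7 | 4 | 4\* |
| | $2B_2$ | 8 | 4 | none |
| | $D_4$ | 12 | 1 | none |
| | $B_4$ | 16 | 2 | 2\* |
| $(E_7,2)$ | $3D_2+A_1$ | 7 | 15 | 189, 315 |
| | $D_4+D_2+A_1$ | 15 | 84 | 105, 405 |
| $(E_8,2)$ | $4D_2$ | 8 | 50 | 1344, 1400 |
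| | $D_3+2D_2$ | 10 | 1050 | 2240, 2268 |
| | $2D_3+D_2$ | 14 | 840 | 2835, 6075 |
| | $D_4+2D_2$ | 16 | 700 | 3200, 4480 |
| | $2D_4$ | 24 | 168 | 4200 |
| | $D_6+D_2$ | 32 | 972 | 1400 |
| $(E_8,3)$ | $4A_2$ | 12 | 175 | 525, 972, 4200 |

Here $b$ is the number of positive roots of $R'$. The fourth column is the dimension of the Macdonald representation of $W$ attached to $R'$, as given by the induction tables [A]. The last column comes from the Springer correspondence over $\mathbb C$ [C, §13.3]; see 2.2(c).

In every row $\pi(R')\in\mathbf T(R_0)\subset\mathbf T(R)$. For $p=3$ this holds because $R'=R_0$. For $p=2$ it follows from 1.4: up to a scalar, $\pi(R')$ is an $f_{\mu,\nu}$ with $\nu_1\le2$ in $B_4$, or an $f_{\mu,\emptyset}$ in $D_6$ or $D_8$, multiplied in type $E_7$ by the coroot of $A_1$. So all sixteen representations lie in $\mathcal T^p_W$. For given $(R,p)$ they are distinct, since their values of $b$ differ.

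In the rows without a star, the dimension shows that the representation is not in $\mathcal S^1_W$. In a starred row, $W$ has two representations with the given dimension and $b$. They are interchanged by the diagram automorphism of $W$ which exchanges long and short reflections, and just one of them is in $\mathcal S^1_W$. In these rows $R'$ has, up to conjugacy, a basis in $\Pi'$. The automorphism therefore carries $W(R')$ to a conjugate of some $W_J$ with $J\subset\Pi''$, whose Macdonald representation is in $\mathcal S^1_W$ by definition. Hence that of $R'$ is not. This proves (a).

## 2. Specialization of Springer fibres

**2.1.** Passing to the adjoint group does not change the nilpotent orbits, their dimensions or their Springer representations. So we assume from now on that $G$ is adjoint. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $R\subset V^*$ be the root system, $r$ the rank, and $\mathcal B=G/B$. For $x\in\mathfrak g$, let $\mathcal B_x$ be the variety of Borel subgroups whose Lie algebra contains $x$, and put $d_x=\dim\mathcal B_x$.

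The definition of $\mathfrak S_{\mathfrak g}$ rests on the following facts, valid in every characteristic. For (a) see [HS]. For (b) see [L1], [X] and the account in [L4, 2.2, 2.3].

(a) *$\mathcal X_{\mathfrak g}$ is finite, and $\dim Z_G(x)=r+2d_x$ for nilpotent $x$.*

(b) *For nilpotent $x$, the kernel of $H^{2d_x}(\mathcal B,\bar{\mathbb Q}_l)\to H^{2d_x}(\mathcal B_x,\bar{\mathbb Q}_l)$ is $W$-stable. The quotient by this kernel is irreducible and determines the orbit of $x$.*

Here $l\ne p$ is a prime. The quotient in (b) is the Springer representation of the orbit, and $\mathfrak S_{\mathfrak g}$ is the set of these representations.

**2.2.** For $\lambda\in\mathbb ZR$, let $L_\lambda$ be the associated line bundle on $\mathcal B$. A closed irreducible subvariety $Y\subset\mathcal B$ of dimension $d$ defines a polynomial $P_Y\in\operatorname{Sym}^d(V)$ by
$$P_Y(\lambda)=\deg\bigl(c_1(L_\lambda)^d\cap[Y]\bigr).$$
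For nilpotent $x$, let $M_x$ be the span of the $P_Y$, where $Y$ runs over the components of $\mathcal B_x$ of dimension $d=d_x$. Then:

(a) *$M_x$ is a $W$-module isomorphic to the Springer representation of $x$.*

Indeed, Chern classes give a $W$-equivariant surjection $\operatorname{Sym}^d(V^*)\otimes\bar{\mathbb Q}_l\to H^{2d}(\mathcal B,\bar{\mathbb Q}_l)$. A class restricts to zero on $\mathcal B_x$ exactly when its degree on every such $Y$ is zero. So $M_x\otimes\bar{\mathbb Q}_l$ is dual to the quotient in 2.1(b), and representations of $W$ are self-dual.

Put $\mathbf N(R)=\sum_xM_x$, the sum being over the nilpotent elements of $\mathfrak g$. By (a):

(b) *$\mathbf N(R)$ is $W$-stable, and its irreducible constituents are the members of $\mathfrak S_{\mathfrak g}$.*

This space does not depend on $B$. It can be computed in any semisimple group over $\mathbf k$ with root system $R$.

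In characteristic $0$, the Springer representations with trivial local system form the set $\mathcal S^1_W$, and the one attached to $x$ has $b_E=d_x$ [L3, 1.5(a),(b1)]. In our notation:

(c) *Over an algebraically closed field of characteristic $0$, the $M_x$ span $\mathbf S(R)$.*

**2.3.** Let $A$ be a complete discrete valuation ring with residue field $\mathbf k$, and let $K$ be an algebraic closure of its fraction field. We use the Chevalley forms of $G$, $\mathfrak g$ and $\mathcal B$ over $A$. To *enlarge* $A$ means to replace it by its integral closure in a finite extension inside $K$. The result is a ring of the same kind.

**Lemma 2.4.** *Let $y\in\mathfrak g_A$ have nilpotent reduction in $\mathfrak g$, and suppose that $\dim Z_{G_K}(y)=r+2d$. Then $P_Y\in\mathbf N(R)$ for every closed irreducible subvariety $Y$ of $\mathcal B_y\subset\mathcal B_K$ of dimension $d$.*

Let $O$ be the orbit of $y$ in the generic fibre of the affine space $\mathfrak g_A$, and let $Z$ be its closure in $\mathfrak g_A$. Then $Z$ is integral, $G_A$-stable and flat over $A$, and $O$ is open in $Z$. The closed fibre $Z_0$ contains the reduction of $y$. Being non-empty, it has pure dimension $\dim O$.

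The characteristic polynomial of $\operatorname{ad}$ equals that of $\operatorname{ad}y$ on $O$, hence on $Z$. So $Z_0$ consists of nilpotent elements. By 2.1(a) it contains an element $x$ whose orbit has dimension $\dim O$, and then $d_x=d$.

Choose a one-dimensional integral closed subscheme of $\operatorname{Spec}\mathcal O_{Z,x}$ which meets $O$. It is finite over $A$, because $A$ is complete. After enlarging $A$, it gives a point $y'\in\mathfrak g_A$ with reduction $x$ such that $y'=\operatorname{Ad}(g)y$ for some $g\in G(K)$.

Enlarge $A$ again so that $gY$ is defined over its fraction field. The closure of $gY$ in $\mathcal B_A$ is flat and projective over $A$. It lies in the closed subscheme of Borel subgroups whose Lie algebra contains $y'$. The cycle $\sum m_iY_i$ of its closed fibre is therefore a $d$-cycle on $\mathcal B_x$. Since $d_x=d$, the $Y_i$ are components of $\mathcal B_x$. Intersection numbers are constant in flat projective families, so
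$$P_Y=P_{gY}=\sum m_iP_{Y_i}\in M_x .$$
The lemma is proved.

**Proposition 2.5.** (a) *We have $\mathbf S(R)\subset\mathbf N(R)$.*

(b) *Let $R'\subset R$ satisfy $R'=R\cap\mathbb ZR'$, with $[\mathbb ZR:\mathbb ZR']$ finite and a power of $p$. Then $\mathbf N(R')\subset\mathbf N(R)$.*

If $p=1$, then (a) is 2.2(c) and (b) is trivial. Let $p>1$.

For (a), take for $A$ the ring of Witt vectors of $\mathbf k$. By 2.2(c), $\mathbf S(R)$ is spanned by the $M_y$ with $y\in\mathfrak g_K$ nilpotent. We may take $y$ in the span of the positive root vectors. After scaling $y$ and enlarging $A$, its coordinates lie in $A$. Its reduction is then nilpotent. Now 2.1(a), applied over $K$, and 2.4 give $M_y\subset\mathbf N(R)$.

For (b), we use induction on $|R|$ and may assume $R'\ne R$. Choose a non-zero homomorphism $s:\mathbb ZR\to\mathbb F_p$ vanishing on $R'$. As $G$ is adjoint, $s$ is an element of $\operatorname{Lie}T=\operatorname{Hom}(\mathbb ZR,\mathbf k)$. The group $H=Z_G(s)^0$ is reductive with maximal torus $T$ and root system
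$$R_1=\{\alpha\in R;\ s(\alpha)=0\},$$
see [St, §3]. We have $R'\subset R_1\subsetneq R$. So $H$ is semisimple, and $\mathbf N(R')\subset\mathbf N(R_1)$ by induction. It remains to show that $\mathbf N(R_1)\subset\mathbf N(R)$.

Let $e\in\operatorname{Lie}H$ be nilpotent. Let $d$ be the dimension of its Springer fibre for $H$, and let $Y$ be a component of that dimension. Take
$$A=\mathbf k[[t]],\qquad y=ts+e .$$
The reduction of $y$ is $e$. Since $[s,e]=0$, the displayed sum is the Jordan decomposition of $y$ over $K$. Hence
$$\dim Z_{G_K}(y)=\dim Z_H(e)=r+2d .$$
The closed embedding $H/(H\cap B)\to G/B$ pulls $L_\lambda$ back to the line bundle with the same character. It carries $Y_K$ into $\mathcal B_y$, because $s$ lies in the Lie algebra of every Borel subgroup of $H$. By 2.4, $P_Y\in\mathbf N(R)$. These $P_Y$ span $\mathbf N(R_1)$, and (b) follows.

## 3. The representations attached to nilpotent orbits

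**3.1.** Let $R$ be irreducible. We use the following values of $|\mathcal X_{\mathfrak g}|$.

(a) *Let $p=2$. In type $B_n$, it is the number of pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$ and $\nu_i\le\mu_i+2$ for all $i$. In type $D_n$, it is the number of pairs with $|\mu|+|\nu|=n$ and $\nu_i\le\mu_i$ for all $i$, those with $\mu=\nu$ being counted twice.*

This is Hesselink's classification [H], written in terms of partitions as in [S2]; see also [X, §5].

(b) *For $(R,p)=(G_2,3),(F_4,2),(E_7,2),(E_8,2),(E_8,3)$, it is $6,22,47,76,71$ respectively. The corresponding numbers in characteristic $0$ are $5,16,45,70,70$.*

(c) *In all other cases, apart from type $C_n$ with $p=2$, it is the same as in characteristic $0$.*

For good $p$ see [P]. For the exceptional types see [HS] and [LiS, Tables 22.1.1–22.1.5].

**Theorem 3.2** (Lusztig). *For every connected reductive $G$ and every $p\ge1$, we have $\mathfrak S_{\mathfrak g}=\mathcal T^p_W$.*

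As in 2.1, we may assume $G$ adjoint. Let $R'$ be a $p$-subsystem of $R$. Apply 2.5(a) to $R'$, and 2.5(b) to each step leading from $R$ to $R'$. This gives
$$\mathbf S(R')\subset\mathbf N(R')\subset\mathbf N(R).$$
By 1.2(a), $\mathbf T(R)\subset\mathbf N(R)$. By 2.2(b), $\mathcal T^p_W\subset\mathfrak S_{\mathfrak g}$.

It remains to show that $|\mathcal T^p_W|\ge|\mathcal X_{\mathfrak g}|$. Both numbers are multiplicative in the components of $R$, so we may assume $R$ irreducible.

- In type $C_n$ with $p=2$, we have $\mathcal T^p_W=\operatorname{Irr}(W)$ by 1.4(a), and $\mathcal X_{\mathfrak g}$ embeds in $\operatorname{Irr}(W)$.
- In the cases of 3.1(a), the inequality follows from 1.3 and 1.4(b),(c).
- In the cases of 3.1(b), it follows from 1.5(a), since $|\mathcal S^1_W|$ is the number of orbits in characteristic $0$.
- In the cases of 3.1(c), it follows from $\mathcal S^1_W\subset\mathcal T^p_W$.

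The theorem is proved.

The next result contains [L4, 3.3]. Its proof needs neither §1 nor 3.1. We use the analogues of 2.1(a),(b) for a unipotent element $u$ [S1], [L1], and we define $\mathcal B_u$ and $M_u$ as for nilpotent elements.

**Proposition 3.3.** *Let $\gamma$ be a unipotent class of $G$. The tangent cone of $\bar\gamma$ at $1$ is, as a set, the closure of a single nilpotent orbit $\tau(\gamma)$. This orbit has the same dimension and the same Springer representation as $\gamma$. In particular, $\tau$ is injective.*

Embed $G$ in some $GL_N$ and let $A=\mathbf k[[t]]$. We repeat the proof of 2.4 with $O=t^{-1}(\gamma-1)$, taking its closure $Z$ in the space of $N\times N$ matrices over $A$. Then $Z_0$ is the tangent cone of $\bar\gamma$ at $1$. It is non-empty since $1\in\bar\gamma$, it has pure dimension $\dim\gamma$, and it consists of nilpotent elements of $\mathfrak g$. Let $x$ lie in the dense orbit of one of its components, and let $u\in\gamma$. Then $d_x=\dim\mathcal B_u$.

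After enlarging $A$, lift $x$ to $y'\in Z(A)$ so that $u'=1+ty'$ is conjugate to $u$ over $K$. Any closed point in the closed fibre of the closure of $\mathcal B_{u'}$ lifts, after a further enlargement, to a Borel subgroup $B'$ over $A$ containing $u'$. Reducing $1+ty'\in B'(A)$ modulo $t^2$ shows that $y'$ lies in $\operatorname{Lie}B'$ modulo $t$. So the given point lies in $\mathcal B_x$.

As in 2.4, it follows that $M_u\subset M_x$. Both modules are irreducible, so $M_u=M_x$. By 2.1(b), the orbit of $x$ is independent of the chosen component. Finally, $M_u$ determines $\gamma$, so $\tau$ is injective.

## References

[A] D. Alvis, *Induce/restrict matrices for exceptional Weyl groups*, arXiv:math/0506377.

[BK] W. Borho and H. Kraft, *Über Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen*, Comment. Math. Helv. 54 (1979).

[C] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

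[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford Univ. Press, 2000.

[H] W. H. Hesselink, *Nilpotency in classical groups over a field of characteristic 2*, Math. Z. 166 (1979).

[HS] D. F. Holt and N. Spaltenstein, *Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic*, J. Austral. Math. Soc. Ser. A 38 (1985).

[Ho] R. Hotta, *On Joseph's construction of Weyl group representations*, Tôhoku Math. J. 36 (1984).

[J] A. Joseph, *On the variety of a highest weight module*, J. Algebra 88 (1984).

[LiS] M. W. Liebeck and G. M. Seitz, *Unipotent and nilpotent classes in simple algebraic groups and Lie algebras*, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

[L1] G. Lusztig, *Green polynomials and singularities of unipotent classes*, Adv. Math. 42 (1981).

[L2] G. Lusztig, *Unipotent elements in small characteristic*, Transform. Groups 10 (2005).

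[L3] G. Lusztig, *Unipotent classes and special Weyl group representations*, J. Algebra 321 (2009); arXiv:0711.4287.

[L4] G. Lusztig, *Remarks on Springer's representations*, Represent. Theory 13 (2009); arXiv:0811.0370.

[LS] G. Lusztig and N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. (2) 19 (1979).

[M] I. G. Macdonald, *Some irreducible representations of Weyl groups*, Bull. London Math. Soc. 4 (1972).

[P] A. Premet, *Nilpotent orbits in good characteristic and the Kempf–Rousseau theory*, J. Algebra 260 (2003).

[PT] A. Premet and A. R. Thomas, *Hesselink strata and closure orders in exceptional groups and Lie algebras*, arXiv:2612.30192.

[S1] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[S2] N. Spaltenstein, *Nilpotent classes and sheets of Lie algebras in bad characteristic*, Math. Z. 181 (1982).

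[S3] N. Spaltenstein, *Nilpotent classes in Lie algebras of type $F_4$ over fields of characteristic 2*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1984).

[St] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975).

[X] T. Xue, *Nilpotent orbits in classical Lie algebras over finite fields of characteristic 2 and the Springer correspondence*, Represent. Theory 13 (2009); arXiv:0808.2995.
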